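\documentclass[pre,preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\begin{document}

\title{All rational Li\'enard oscillators with amplitude independent frequency: two families and one exceptional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Li\'enard equations $\ddot x+f(x)\dot x+g(x)=0$ with an isochronous centre are determined completely for real rational functions $f$ and $g$ of arbitrary degree. Up to an affine change of $x$ they form three classes. The first is the known class with odd coefficients, which contains the generalized Emden oscillator. The second consists of damped versions of the isotonic oscillator. The third is the isolated equation $\ddot x+5\kappa(x^3-x^{-3})\dot x+\kappa^2(x^7+x-2x^{-5})=0$, of frequency $3\sqrt2|\kappa|$, whose turning points are not rationally related. For this equation we obtain the periodic solutions in closed form, a conserved Hamiltonian and a canonical transformation to the harmonic oscillator. The known classifications of polynomial isochronous Li\'enard equations and of rational isochronous potentials both follow as special cases.
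\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The period of a nonlinear oscillation normally changes with its amplitude \cite{Nay}. Systems in which it stays fixed are called isochronous \cite{Cal}. A much studied example is the generalized Emden equation
\begin{equation}
\ddot x+kx\dot x+\frac{k^2}{9}x^3+\omega^2x=0. \label{emden}
\end{equation}
Chandrasekar, Senthilvelan and Lakshmanan \cite{CSL} solved it explicitly, showed that all its oscillations have frequency $\omega$, and gave it a Hamiltonian description. They also asked which other second order equations have an amplitude independent frequency. In this paper we answer that question for the Li\'enard equations
\begin{equation}
\ddot x+f(x)\dot x+g(x)=0 \label{lienard}
\end{equation}
with rational coefficients. We call an equilibrium $x_0$ an isochronous centre of frequency $\omega>0$ if all the other orbits near $(x_0,0)$ are closed, with least period $2\pi/\omega$.

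Two parts of this problem have been settled earlier. The first concerns polynomial coefficients. Sabatini \cite{Sab} showed that for odd analytic $f$ and $g$ the origin is isochronous exactly when $g=\omega^2x+x^{-3}(\int_0^x xf\,dx)^2$. The members of this class with monomial $f$ are solved in Refs.~\cite{IR,CR}. It was long conjectured that there are no further polynomial examples (see Ref.~\cite{VI}). Christopher and Devlin \cite{CD} gave a criterion for analytic coefficients and confirmed the conjecture up to degree 34, and a proof for all degrees was published by Amel'kin \cite{Ame}. The second part concerns $f=0$. Here Chalykh and Veselov \cite{CV} proved that the harmonic potential and the isotonic potential $\omega^2x^2/8+c^2/x^2$ are the only rational isochronous ones. Conditions for centres and isochronous centres of rational Li\'enard systems have been studied by Rudenok \cite{Rud}, but to our knowledge no exhaustive list is available when damping and poles are both present.

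We prove the following. {\it Let $f$ and $g$ be real rational functions, regular at the real point $x_0$. Then $x_0$ is an isochronous centre of Eq.~(\ref{lienard}) with frequency $\omega$ if and only if a real affine change of $x$ brings the equation to one of three forms.}

\noindent (I) {\it $x_0=0$ and}
\begin{equation}
\ddot x+(2u+xu')\dot x+\omega^2x+xu^2=0, \label{I}
\end{equation}
{\it where $u(x)$ is any odd real rational function regular at $0$.}

\noindent (II) {\it $x_0=1$ and}
\begin{equation}
\ddot x+\Big(w'+\frac{x^2+1}{x(x^2-1)}\,w\Big)\dot x
+\frac{\omega^2}{4}\Big(x-\frac1{x^3}\Big)+\frac{x^2+1}{x(x^2-1)}\,w^2=0, \label{II}
\end{equation}
{\it where $w(x)$ is any real rational function with $w(1/x)=w(x)$ and $w(1)=0$.}

\noindent (III) {\it $x_0=1$ and}
\begin{equation}
\ddot x+5\kappa\Big(x^3-\frac1{x^3}\Big)\dot x+\kappa^2\Big(x^7+x-\frac2{x^5}\Big)=0,
\qquad \kappa=\pm\frac{\omega}{3\sqrt2}. \label{III}
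\end{equation}

Class I is Sabatini's, and $u=kx/3$ gives Eq.~(\ref{emden}). The isochronicity of class II follows at once from the criterion of Ref.~\cite{CD}. Our contribution is to show that, up to time reversal, exactly one equation lies outside these two classes. The proof does not use the results of Refs.~\cite{Ame,CV}, and so it reproves both.

The paper is arranged as follows. Section~\ref{sec2} derives the isochronicity condition in the form that we need. In Sec.~\ref{sec3} we solve Eq.~(\ref{III}) and give its Hamiltonian description. In Sec.~\ref{sec4} we attach a finite graph to every rational isochronous equation outside classes I and II. In Sec.~\ref{sec5} we show that this graph is an octahedron and that the equation is (\ref{III}). Consequences and related oscillators are discussed in Sec.~\ref{sec6}, and Sec.~\ref{sec7} concludes.

\section{The isochronicity condition}
\label{sec2}

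Let $f$ and $g$ be real analytic near $x_0$, and let $F$ and $G$ be their primitives vanishing at $x_0$. By an involution we mean a real analytic function $\sigma$ near $x_0$ with $\sigma(\sigma(x))=x$, $\sigma(x_0)=x_0$ and $\sigma'(x_0)=-1$. A function $r$ is invariant if $r\circ\sigma=r$. If $g(x_0)=0$ and $g'(x_0)>0$, exactly one involution leaves $G$ invariant. We use the theorem of Cherkas \cite{Che,Chr} that in this situation $x_0$ is a centre if and only if $F$ is invariant too.

At an isochronous centre the flow over one period $T$ is the identity. The Jacobian matrix $J\neq0$ of the vector field therefore satisfies $e^{TJ}=1$. Its eigenvalues are then nonzero and imaginary, so $g'(x_0)>0$. Hence we may suppose that $g'(x_0)>0$ and that $F$ and $G$ are invariant under an involution $\sigma$.

Define
\begin{equation}
s=\frac{x-\sigma(x)}{2},\qquad w=\frac1s\int_{x_0}^x sf\,dx,\qquad u=\frac ws,\qquad
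h=\frac g{s'}-\omega^2s-su^2 .
\end{equation}
The function $s$ is a local coordinate, in which $\sigma$ acts as $s\to-s$. In this coordinate $w$ and $e=x-s$ are even analytic functions, while $u$ and $h$ are odd. With $y=\dot x+w$ and $d\tau=s'(x)\,dt$, Eq.~(\ref{lienard}) becomes
\begin{equation}
\frac{ds}{d\tau}=y-us,\qquad \frac{dy}{d\tau}=-\omega^2s-uy-h. \label{sy}
\end{equation}
This system is unchanged under $(s,\tau)\to(-s,-\tau)$, so its small orbits are closed and symmetric about $s=0$. In particular $\sigma$ exchanges the two turning points of each oscillation. Since $dt=(1+de/ds)\,d\tau$ and $de/ds$ is odd, an orbit has the same period in $t$ as in $\tau$.

The angle $\theta=\arg(y+\ii\omega s)$ increases by $2\pi$ along each small orbit, and
\begin{equation}
\frac{d\theta}{d\tau}=\omega+\frac{\omega\, s\,h(s)}{y^2+\omega^2s^2}.
\end{equation}
If $h\equiv0$, every period equals $2\pi/\omega$. Otherwise $sh(s)$ has a fixed sign for small $s\ne0$, and the periods of the small orbits differ from $2\pi/\omega$.

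We have thus recovered the criterion of Refs.~\cite{Sab,CD}. {\it The point $x_0$ is an isochronous centre of frequency $\omega$ if and only if}
\begin{equation}
f=w'+\frac{s'}{s}\,w,\qquad g=\frac{s'}{s}\,(\omega^2s^2+w^2),\qquad s=\frac{x-\sigma(x)}2, \label{crit}
\end{equation}
{\it for some involution $\sigma$ and some invariant real analytic function $w$ with $w(x_0)=0$.}

The choice $\sigma=-x$, $w=xu$ gives Eq.~(\ref{I}), and $\sigma=1/x$ gives Eq.~(\ref{II}). Both classes are therefore isochronous.

\section{Periodic solutions, Lagrangian and Hamiltonian of the exceptional oscillator}
\label{sec3}

Changing the sign of $\kappa$ in Eq.~(\ref{III}) amounts to reversing time. In this section we take $\kappa>0$ and $x>0$.

\subsection{Linearization and periodic solutions}

Put
\begin{equation}
W(x)=x^4+\frac2{x^2},\qquad \xi=\frac{\dot x+\kappa W(x)}{3\kappa}.
\end{equation}
In Eq.~(\ref{III}) we have $f=\frac54\kappa W'$ and $g=\frac14\kappa^2WW'$, so the equation is equivalent to
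\begin{equation}
\dot x=\kappa(3\xi-W),\qquad \dot\xi=-\kappa(x^3-x^{-3})\,\xi. \label{xxi}
\end{equation}
Differentiating $Z_1=x\xi-1/x$ and $Z_2=\xi^2-x^2$ along (\ref{xxi}), we find
\begin{subequations}
\begin{align}
\dot Z_1&=-2\kappa(x^3-x^{-3})Z_1+3\kappa Z_2,\\
\dot Z_2&=-2\kappa(x^3-x^{-3})Z_2-6\kappa Z_1 .
\end{align}
\end{subequations}
Division by $\xi^2$ removes the first terms on the right. The variables
\begin{equation}
U=\frac x\xi-\frac1{x\xi^2},\qquad P=3\kappa\Big(1-\frac{x^2}{\xi^2}\Big) \label{UP}
\end{equation}
therefore obey
\begin{equation}
\dot U=P,\qquad \dot P=-\omega^2U,\qquad \omega^2=18\kappa^2 .
\end{equation}
Thus $U=(A/\sqrt2)\sin\phi$ and $P=3\kappa A\cos\phi$, where $\phi=\omega t+\delta$ and
\begin{equation}
A^2=2U^2+\frac{P^2}{9\kappa^2}=1-\frac{4\xi-W}{\xi^4}. \label{A}
\end{equation}

For $x,\xi>0$ the map (\ref{UP}) has the inverse $x^3=r^2/(r-U)$, $\xi=x/r$, where $r=\sqrt{1-P/3\kappa}$. Hence
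\begin{equation}
x(t)=\left[\frac{1-A\cos(\omega t+\delta)}
{\sqrt{1-A\cos(\omega t+\delta)}-\frac{A}{\sqrt2}\sin(\omega t+\delta)}\right]^{1/3},
\qquad 0\le A<1. \label{sol}
\end{equation}
The denominator is positive for all $t$, because
\[
1-A\cos\phi-\tfrac12A^2\sin^2\phi=\tfrac12\big[(1-A\cos\phi)^2+1-A^2\big]>0 .
\]

By (\ref{A}), the solutions (\ref{sol}) fill the region $4\xi>W$, that is, $\dot x>-\kappa W(x)/4$. The value $A=0$ gives the equilibrium $x=1$. {\it Every other orbit in this region has least period $2\pi/\omega$.} This includes the motion released from rest at any $x>0$, $x\neq1$. In the rest of the half plane $\dot x\le-3\kappa/4$, so there are no further periodic orbits.

The involution of Eq.~(\ref{III}) leaves $W$ invariant. It is the branch through $(1,1)$ of $x^2\sigma^2(x^2+\sigma^2)=2$, namely
\begin{equation}
\sigma(x)=\Big(\frac{\sqrt{x^6+8}-x^3}{2x}\Big)^{1/2}. \label{sigmaIII}
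\end{equation}
The involution is thus affine in class I, rational but not affine in class II, and irrational in class III. The three classes are therefore disjoint.

\subsection{Lagrangian and Hamiltonian description}

For $\xi>0$ take the Lagrangian and conjugate momentum
\begin{equation}
L=\frac{9\kappa^2}{2\xi^3}=\frac{243\,\kappa^5}{2(\dot x+\kappa W)^3},\qquad
p=\frac{\partial L}{\partial\dot x}=-\frac{9\kappa}{2\xi^4}.
\end{equation}
The Euler--Lagrange equation is the second of Eqs.~(\ref{xxi}), and the Hamiltonian is
\begin{equation}
H=-\kappa\Big(x^4+\frac2{x^2}\Big)p-18\kappa^2\Big(-\frac{2p}{9\kappa}\Big)^{3/4}
=\frac12(P^2+\omega^2U^2)-\frac{9\kappa^2}{2}.
\end{equation}
From (\ref{UP}) one obtains $\partial(U,P)/\partial(x,\xi)=18\kappa/\xi^5=dp/d\xi$. Hence $(x,p)\to(U,P)$ is a canonical transformation to the harmonic oscillator.

The divergence of the flow in the $(x,\dot x)$ plane is $-f=5\,d(\ln\xi)/dt$. It does not vanish identically, but its average over each oscillation is zero. The same behaviour was found for Eq.~(\ref{emden}) in Ref.~\cite{CSL}.

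\section{Reduction of the general rational case to a finite graph}
\label{sec4}

We now show that the list is complete. Let $f$ and $g$ be real rational functions satisfying (\ref{crit}), and rescale time so that $\omega=1$.

\subsection{The involution is algebraic}

The invariance of $F$ and $G$ gives
\begin{equation}
f(\sigma)\sigma'=f(x),\qquad g(\sigma)\sigma'=g(x). \label{inv}
\end{equation}
The field $\mathcal F=\mathbb R(x,\sigma(x))$ is therefore closed under differentiation. Equations (\ref{crit}) and (\ref{inv}) give
\begin{equation}
w^2=E(x,\sigma(x)),\qquad E(x,z)=\frac{x-z}{1/g(x)-1/g(z)}-\frac{(x-z)^2}{4},
\end{equation}
and also $fw=\frac12(w^2)'+w^2s'/s$. If $f\not\equiv0$, it follows that $w\in\mathcal F$. If $f\equiv0$, then $w=0$, so $w\in\mathcal F$ in all cases.

If $\sigma$ were transcendental over $\mathbb R(x)$, then $E(x,z)$ would be the square of a real rational function of two independent variables. However $E(x,x)=-g^2/g'$ is negative for $x\ne x_0$ near $x_0$, so $E$ is negative on an open subset of the real plane. Hence $\sigma$, $s$ and $w$ are algebraic.

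There is also a nonconstant invariant rational function. By (\ref{inv}), $f/g$ is one unless $f=cg$ with $c$ constant. If $c=0$, then $G=s^2/2$ is algebraic and has a rational derivative, so $G$ is rational and serves the purpose. If $c\neq0$, Eq.~(\ref{crit}) gives
\[
s\frac{du}{ds}+2u=cs(1+u^2).
\]
The only power series solution is $u=1/(cs)-\cot cs$. It is not algebraic, so this case does not occur.

Following Christopher's treatment of polynomial centres \cite{Chr}, we apply L\"uroth's theorem. The invariant real rational functions form a field $\mathbb R(M)$, where $M(x)$ has some degree $m\ge2$. Taking real and imaginary parts shows that the invariant complex rational functions form $\mathbb C(M)$.

If $m=2$, the second root $\sigma(x)$ of $M(X)=M(x)$ is rational in $x$. Being an involution, it is a M\"obius map. Conversely, if $\sigma$ is a M\"obius map, then $x+\sigma$ or $x\sigma$ is a nonconstant invariant of degree at most two, so $m=2$. A real affine change brings such an involution to $\sigma=-x$ with $x_0=0$, or to $\sigma=1/x$ with $x_0=1$. Since $w\in\mathcal F=\mathbb R(x)$, {\it the case $m=2$ gives exactly classes I and II.}

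From now on $m\geq3$, so that $\sigma$ is not a M\"obius map.

\subsection{The graph of roots}

Replacing $M$ by a real M\"obius function of $M$, we arrange that $M(x)\sim x^N$ at infinity, with $N\ge1$. Let $l=m-N$ be the number of finite poles of $M$, counted with multiplicity.

We work with formal Puiseux series in decreasing powers of $\mu=M(x)$. Such expansions at infinity are a familiar tool for invariant curves of Li\'enard systems \cite{Dem}. Put $\rho=\mu^{1/N}$. The degree of a series is its leading exponent in $\rho$, and the symbols $O$, $o$ and $\sim$ refer to this ordering.

The equation $M(X)=\mu$ has $m$ distinct roots $x_1,\dots,x_m$, of two kinds. There are $N$ {\it large} roots
\begin{equation}
\zeta\rho+a_0+a_1(\zeta\rho)^{-1}+a_2(\zeta\rho)^{-2}+\cdots,\qquad \zeta^N=1, \label{large}
\end{equation}
with real $a_j$. The other $l$ roots are {\it bounded}. A finite pole of order $\nu$ is the limit of $\nu$ bounded roots, and the difference of any two of these has degree $-N/\nu$.

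Let $\Gamma$ be the Galois group of the roots over $\mathbb C(\mu)$. It is transitive on the roots and commutes with the derivation $D=\rho\,d/d\rho$. It contains the substitution $\Theta:\mu^r\to e^{2\pi\ii r}\mu^r$. This substitution permutes the large roots cyclically, and does the same to the roots belonging to each finite pole.

Consider the embeddings of $\mathcal F$ into the field of Puiseux series that fix $\mathbb R(\mu)$. Each of them sends $(x,\sigma(x))$ to a pair $(x_i,x_j)$ of distinct roots. We call such a pair an edge, and write $s_{ij}=(x_i-x_j)/2$ and $w_{ij}$ for the images of $s$ and $w$. Composition with $\sigma$ shows that $(x_j,x_i)$ is an edge too, and that $w_{ji}=w_{ij}$. The resulting graph has three properties.

(a) {\it The group $\Gamma$ is transitive on ordered edges.} Indeed, $\mathcal F$ consists of real functions, so each embedding extends to an embedding of $\mathbb C(x,\sigma)$ over $\mathbb C(\mu)$. Any two of these differ by an element of $\Gamma$. In particular all roots have the same number of neighbours.

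(b) {\it Complex conjugation of the coefficients, $x_i\to x_{\bar\imath}$, maps edges to edges and $w_{ij}$ to $w_{\bar\imath\bar\jmath}$.} This holds because conjugation fixes $\mathbb R(\mu)$.

(c) {\it The graph is connected.} To see this, take an elementary symmetric function of the roots in the component containing an edge $(x_i,x_j)$. It is fixed by the stabilizer of $x_i$, so it equals $r(x_i)$ with $r$ rational. It is also fixed by an element reversing the edge, so $r(x_i)=r(x_j)$. Thus $r$ is invariant and $r(x_i)\in\mathbb C(\mu)$. The component is then preserved by $\Gamma$, and so contains every root.

By (\ref{inv}) the functions $\alpha=NMf/M'$ and $\beta=NMg/M'\ne0$ are invariant. They belong to $\mathbb R(\mu)$, and their degrees are multiples of $N$. On every edge, Eq.~(\ref{crit}) now reads
\begin{equation}
D(sw)=\alpha s,\qquad \lambda\,(s^2+w^2)=\beta,\qquad \lambda=\frac{Ds}{s}, \label{edge}
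\end{equation}
with the indices omitted. The argument rests on the fact that $\alpha$ and $\beta$ are the same for all edges.

\subsection{Behaviour at infinity}

Write $\alpha\sim a\rho^n$ with $a$ real and nonzero, and put $n=-\infty$ if $\alpha=0$. On an edge with $\deg s=d$ we have $\lambda=d+o(1)$. Integrating the first of Eqs.~(\ref{edge}) term by term gives
\begin{equation}
w=\frac Cs+w_0,\qquad w_0\sim\frac{a}{n+d}\,\rho^n, \label{w0}
\end{equation}
where $C$ is a constant and $w_0=0$ if $\alpha=0$. Here $n+d\neq0$, because $D(sw)$ has no constant term.

First take an edge with at least one large end, so that $d=1$. There are three possibilities.
\begin{itemize}
\item If $n\ge2$, then $\beta\sim a^2\rho^{2n}/(n+1)^2$.
\item If $n=1$, then $N=1$ and $s\sim\pm\rho/2$, so $\beta\sim(1+a^2)\rho^2/4$.
\item If $n\le0$, then $\beta\sim s^2$ has degree two, so $N\le2$. We get $\beta\sim\rho^2$ if both ends are large, and $\beta\sim\rho^2/4$ if only one is.
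\end{itemize}
In every case
\begin{equation}
\beta\sim b\rho^{2n_+},\qquad b>0,\qquad n_+=\max(n,1). \label{beta}
\end{equation}

Now suppose that an edge has two bounded ends, so that $d\le0$. If $d=0$, then $\lambda=o(1)$ and $w=O(\rho^{n_+})$, which contradicts (\ref{edge}) and (\ref{beta}). If $d<0$, both ends tend to one pole, of order $\nu\ge2$, and $d=-N/\nu$. Then $w^2\sim(b/d)\rho^{2n_+}$, so $w$ has degree $n_+$ and an imaginary leading coefficient.

On the other hand $w_0$ has degree at most $n_+$, and its coefficient of $\rho^{n_+}$ is real. Hence $C/s$ has degree $n_+$, that is, $N/\nu=n_+$. This is impossible for $n\ge1$, since then $n_+=n\ge N$. For $n\le0$ it forces $N=\nu=2$. But then $\Theta$ exchanges the two ends and so fixes $w$, although it changes the sign of the leading term of $w$.

We conclude that {\it no edge joins two bounded roots.} Since all roots have equally many neighbours, counting edges gives
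\begin{equation}
l\le N,
\end{equation}
with equality exactly when no edge joins two large roots. As $m\ge3$, we have $N\ge2$, and so $n\neq1$. If $n\le0$, then $N=2$ and $l\ge1$. In that case $b=1/4$, so no edge joins the two large roots. Therefore
\begin{equation}
\text{either}\quad n\ge2\quad\text{or}\quad N=l=2. \label{alt}
\end{equation}

\subsection{Triangles}
\label{sec4d}

For any finite collection of ordered edges,
\begin{equation}
\sum s_{ij}=0\quad\Longrightarrow\quad\sum s_{ij}w_{ij}=0. \label{sum}
\end{equation}
Indeed, the second sum is constant by (\ref{edge}), so it equals its average over $\Gamma$. Each term has average zero, because an element reversing the edge changes its sign.

Next define $v_{ij}=-w_{ij}+\ii s_{ij}$. Equations (\ref{edge}) give
\begin{equation}
Dv_{ij}=-\alpha-\frac{\beta}{v_{ij}},\qquad \lambda_{ij}v_{ij}v_{ji}=\beta,\qquad
v_{ij}-v_{ji}=\ii(x_i-x_j)\ne0. \label{abel}
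\end{equation}
They also give
\begin{equation}
v_{ij}^2-v_{ji}^2=-4\ii s_{ij}w_{ij},\qquad
\frac1{v_{ji}}-\frac1{v_{ij}}=\frac{2\ii\,Ds_{ij}}{\beta}. \label{abel2}
\end{equation}
For the rest of this subsection let $n\ge2$. Every edge has $d=1$, so by (\ref{w0})
\begin{equation}
v_{ij}\sim-\frac{a}{n+1}\,\rho^n\quad\text{on every edge.} \label{lead}
\end{equation}

Suppose that $x_1,x_2,x_3$ form a triangle, so that $s_{12}+s_{23}+s_{31}=0$. By (\ref{sum})--(\ref{abel2}), the triples $(v_{12},v_{23},v_{31})$ and $(v_{21},v_{32},v_{13})$ have the same sum, the same sum of squares and the same sum of reciprocals. In terms of elementary symmetric functions, they have the same $e_1$, $e_2$ and $e_2/e_3$. By (\ref{lead}), $e_2\neq0$. Hence the two triples coincide up to order.

Since $v_{ij}\neq v_{ji}$, only two matchings are possible:
\begin{subequations}
\begin{align}
\text{type }+:&\qquad v_{12}=v_{13},\quad v_{23}=v_{21},\quad v_{31}=v_{32},\\
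\text{type }-:&\qquad v_{12}=v_{32},\quad v_{23}=v_{13},\quad v_{31}=v_{21}.
\end{align}
\end{subequations}
On a triangle of type $+$, $v_{ij}$ depends only on $i$. On one of type $-$, it depends only on $j$. No triangle has both types. By property (b), complex conjugation sends $v_{ij}$ to $v_{\bar\jmath\bar\imath}$, so it reverses the type.

It follows that {\it for $n\ge2$ the graph is not complete.} Otherwise triangles of both types would occur. Any two triangles of a complete graph are linked by a chain of triangles in which neighbours share an edge. We could therefore find a triangle $123$ of type $+$ and a triangle $124$ of type $-$. If $134$ has type $+$, then
\[
v_{42}=v_{12}=v_{13}=v_{14}=v_{24}.
\]
If it has type $-$, then
\[
v_{32}=v_{31}=v_{41}=v_{21}=v_{23}.
\]
Both conclusions contradict (\ref{abel}).

\section{Determination of the admissible cases}
\label{sec5}

\subsection{The cases $l=1$ and $l=N$}

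Let $l=1$, so that $n\ge2$ by (\ref{alt}). The substitution $\Theta$ fixes the bounded root and permutes the others cyclically. The bounded root is therefore adjacent to all the others. The graph is then complete, which we have excluded.

Let $l=N$. The graph is then connected and bipartite, its two parts being the large and the bounded roots. The elements of $\Gamma$ preserving each part form a subgroup of index two, which contains the stabilizer of every root. By L\"uroth's theorem $M=Q\circ R$, with $Q$ of degree two and $R$ of degree $N$. The function $R$ takes one value on the large roots and another on the bounded roots.

Choose $R$ with $R(\infty)=\infty$. For a large root $x_1$, all $N$ solutions of $R(X)=R(x_1)$ are large, so $R$ is a polynomial. Then $Q$ has a simple pole at infinity and one finite pole. After an affine change of $R$ we obtain
\begin{equation}
M=R+B_0+\frac BR,\qquad R(x)\,R(\sigma(x))=B\ne0. \label{bip}
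\end{equation}
Here $R$ is the monic denominator of $M$, so $R$, $B_0$ and $B$ are real.

\subsection{The case $N=l=2$}

After a translation, $R=x^2+c$. We have $c\neq0$, since otherwise $x\sigma(x)$ would be constant. Write $z=\sigma(x)$ and $q=xz$. The roots are $\pm x$ and $\pm z$, the graph is a square, and by (a) the group $\Gamma$ is its full symmetry group. From (\ref{bip}),
\begin{equation}
x^2+z^2=\frac{B-c^2-q^2}{c},\qquad s^2=\frac{B-(q+c)^2}{4c}.
\end{equation}
Also $\mu=x^2+z^2+2c+B_0$, so $\mathbb C(\mu)=\mathbb C(q^2)$.

By (\ref{sum}), the edges $(x,z)$ and $(-x,-z)$ carry the same $w$. Thus $w$ is fixed by the four elements of $\Gamma$ that fix $q$. It is therefore a rational function $w(q)$, with real coefficients because $w$ and $q$ are real for real $x$.

The edge $(x,-z)$ carries $\tilde w(q)=w(-q)$ and $\tilde s^2=s^2+q$. In this subsection a prime denotes $d/dq$. Equating $\alpha$ and $\beta$ on the two edges, we get
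\begin{equation}
w'+\psi w=\tilde w'+\tilde\psi\tilde w,\qquad \psi w^2-\tilde\psi\tilde w^2=\frac12, \label{sq}
\end{equation}
where
\[
\psi=\frac{s'}{s}=\frac{q+c}{(q+c)^2-B},\qquad
\tilde\psi=\frac{\tilde s'}{\tilde s}=\frac{q-c}{(q-c)^2-B}.
\]
For the odd function $\eta=w-\tilde w$, Eqs.~(\ref{sq}) imply
\begin{equation}
w\,(\psi\eta-\eta')=\frac12-\eta\eta',\qquad
\tilde w\,(\tilde\psi\eta-\eta')=\frac12+\eta\eta'. \label{eta}
\end{equation}
In particular $\eta\not\equiv0$.

Suppose that $\eta$ has a finite pole of order $j\ge1$. There $\psi$ and $\tilde\psi$ have at most simple poles, with residues $r,\tilde r\in\{0,\frac12\}$. By (\ref{eta}), $w/\eta\to j/(j+r)$ and $\tilde w/\eta\to-j/(j+\tilde r)$. The difference of these limits is at least $4/3$, whereas it must be $1$. So $\eta$ is a polynomial.

If its degree were $j\ge3$, then (\ref{eta}) would give $w/\eta\to j/(j-1)$ and $\tilde w/\eta\to-j/(j-1)$ at infinity. This is again impossible. Hence $\eta=\gamma q$ with $\gamma$ real and nonzero, and (\ref{eta}) yields
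\begin{equation}
w=\frac{(\gamma^2q-\frac12)(q^2+2cq+\Delta)}{\gamma\,(cq+\Delta)},\qquad \Delta=c^2-B .
\end{equation}
It remains to impose $w(q)-w(-q)=\gamma q$.

If $\Delta\ne0$, this condition makes $w$ regular at $q=-\Delta/c$. The quadratic factor equals $-B\Delta/c^2\ne0$ at that point, so the linear factors must cancel. Then $w=\gamma(q^2+2cq+\Delta)/c$, and $w(q)-w(-q)=4\gamma q$, a contradiction.

If $\Delta=0$, the condition reads $3c\gamma^2=1$, so $c>0$. But then $(x^2+c)(z^2+c)=c^2$ has no real solution except $x=z=0$, and it cannot contain the graph of $\sigma$. Thus $N=l=2$ does not occur.

\subsection{The cases $N\geq3$}

We are left with $n\ge N\ge3$ and $l\neq1$. Let $v$ and $v^*$ be two different series among the $v_{ij}$. By (\ref{abel}), (\ref{lead}) and the value $b=a^2/(n+1)^2$,
\[
\frac{D(v-v^*)}{v-v^*}=\frac{\beta}{vv^*}=1+o(1).
\]
Hence $v-v^*$ has degree one, and $v/v^*=1+O(\rho^{1-N})$. By (\ref{abel}), the values of $\lambda$ on any two edges differ by $O(\rho^{1-N})$. The ratio of the corresponding values of $s$ is therefore a constant plus $O(\rho^{1-N})$.

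Let $\Phi\sim\rho$ be a constant multiple of one of the $s_{ij}$. Let $\zeta_i$ be the coefficient of $\rho$ in $x_i$, which is zero for a bounded root. We have shown that on every edge
\begin{equation}
x_i-x_j=(\zeta_i-\zeta_j)\,\Phi+O(\rho^{2-N}). \label{rigid}
\end{equation}
Summing along paths extends this relation to all pairs of roots.

Fix $x_j$, multiply (\ref{rigid}) by $\zeta_i^{\,r}$ with $1\le r\le N-3$, and sum over the large roots. The terms containing $x_j$ and $\Phi$ drop out, and (\ref{large}) gives $a_r=0$. After a real translation removing $a_0$, the large roots are $\zeta\rho+O(\rho^{2-N})$. Their $N$th powers equal $\mu+O(\rho)$, and so
\begin{equation}
M(x)=x^N+O(x)\qquad (x\to\infty). \label{gap}
\end{equation}

If $l=0$, then $M=x^N+c_1x+c_0$, with $c_1\neq0$ because $\sigma$ is not linear. This polynomial has $N-1$ simple critical points with distinct critical values. The group $\Gamma$ is generated by the monodromies about these values, which are transpositions. Being transitive, it is the full symmetric group. The graph is then complete, which is impossible.

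If $l\ge2$, Eq.~(\ref{rigid}) shows that any two bounded roots differ by $O(\rho^{2-N})$. They all tend to a single pole, of order $l$, and $N/l\ge N-2$. Only three cases remain:
\[
(N,l)=(3,2),\quad(3,3),\quad(4,2).
\]

In the first case $\Theta^2$ fixes the bounded roots and permutes the large ones cyclically. Every root then has three neighbours, which is impossible in a graph with five vertices. In the second case Eq.~(\ref{bip}) holds with $R=(x-x_*)^3$, where $x_*$ is the pole. Then $(x-x_*)(\sigma-x_*)$ is constant and $\sigma$ is a M\"obius map, contrary to our assumption.

\subsection{The octahedral case $N=4$, $l=2$}

Here $\Theta^2$ fixes the bounded roots and exchanges the large roots in pairs. A bounded root therefore has two or four neighbours. With two neighbours the graph would be a hexagon. This is impossible, because $\Theta$ has order four and a hexagon has no symmetry of that order. So each root is adjacent to all the others but one, its opposite. The graph is an octahedron, in which the two bounded roots are opposite.

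The stabilizer of a root fixes its opposite. The opposite of $x_i$ is therefore $K(x_i)$, with one rational function $K$ for all $i$. We have $K(K(x))=x$ and $M\circ K=M$, and $K$ takes large roots to large roots. Hence $K(x)=\text{const}-x$, and the constant is zero by (\ref{gap}). Thus $M$ is even and its only finite pole is at the origin:
\[
M=x^4+c_0+\frac{c_2}{x^2},\qquad c_2\neq0 .
\]

The centre is not at $0$, since that would give $\sigma=-x$. Invariance then gives $M'(x_0)=0$, that is, $c_2=2x_0^6$. Rescaling $x$ so that $x_0=1$, we may take $M=W$. The involution is then (\ref{sigmaIII}).

Finally we show that at most two rational equations with $\omega=1$ have this involution. The roots, the graph and the $\lambda_{ij}$ are the same for all such equations, and $n\ge2$ by (\ref{alt}). Fix a triangle $x_1,x_2,x_3$. By Sec.~\ref{sec4d}, the $v_{ij}$ on it take three values $v_1,v_2,v_3$, one attached to each vertex. Equations (\ref{abel}) give
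\begin{equation}
v_i-v_j=\pm\ii(x_i-x_j),\qquad \lambda_{12}v_2=\lambda_{13}v_3,
\end{equation}
where the sign is the type of the triangle. Since $v_2\neq v_3$ and the $\lambda_{ij}$ are nonzero, $\lambda_{12}\ne\lambda_{13}$. For each sign these linear equations therefore determine $v_1,v_2,v_3$. They then determine $w_{12}=-(v_1+v_2)/2$, and hence $w$, $f$ and $g$.

In Sec.~\ref{sec3} we found two such equations, namely Eq.~(\ref{III}) with the two signs of $\kappa$. So there are no others, and the classification is proved.

\section{Consequences and other examples}
\label{sec6}

\subsection{Special classes of coefficients}

In class II we have $|g|\ge\frac{\omega^2}{4}|x-x^{-3}|$ for real $x$, so $g$ has a pole at $x=0$. The same is true in class III. Hence {\it if $g$ has no real pole, the equation belongs to class I}, and $f$ and $g$ are odd about the centre. For polynomials this is the result of Ref.~\cite{Ame}.

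If $f=0$, then $w=0$, and the force is $\omega^2x$ or $\frac{\omega^2}{4}(x-x^{-3})$. This is the result of Ref.~\cite{CV}, obtained here under the weaker assumption that the force, rather than the potential, is rational.

Nonlinear polynomial Newton equations have no isochronous centre whose closed orbits fill the whole plane \cite{CZZ}. Among rational Li\'enard equations, {\it such global isochronous centres are exactly the members of class I with $u$ bounded on the real line.} Indeed, real poles of $g$ are excluded, so the equation is (\ref{I}) and $u$ has no real pole. Writing $y+\ii\omega x=re^{\ii\theta}$ in (\ref{sy}), we have
\[
\dot\theta=\omega,\qquad \dot r=-u(x)\,r .
\]
If $u$ is bounded, every solution exists for all time, and by symmetry every orbit is closed. If $u$ is unbounded, it grows at least linearly. For $|\theta-\pi/2|\le\pi/4$ and large $r$, the rate $\dot r$ then has a fixed sign and $|\dot r|\ge Cr^2$ with $C>0$. A solution starting at $\theta=\pi/2$ with large enough $r$ escapes to infinity in finite time, forwards or backwards.

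\subsection{Comparison with other nonlinear oscillators}

Equation (\ref{emden}) corresponds to $w=ks^2/3$ in class I. The same choice in class II gives its isotonic counterpart,
\begin{equation}
\ddot x+\frac14\Big(x-\frac1{x^3}\Big)
\Big[k\dot x+\omega^2+\frac{k^2}{36}\Big(x-\frac1x\Big)^2\Big]=0 .
\end{equation}

The Chiellini condition $(g/f)'=\text{const}\cdot f$ is known to lead to Lagrangians of the kind used in Sec.~\ref{sec3}. Within Sabatini's class it singles out Eq.~(\ref{emden}) \cite{GG}, for which the constant is $2/9$. Equation (\ref{III}) satisfies the same condition with the constant $4/25$.

Equation (\ref{III}) is also related to a classical planar system. For $\kappa>0$ put $X=1-\xi/x$ and $Y=(x^{-3}-\xi/x)/\sqrt2$. Then Eqs.~(\ref{xxi}) become
\begin{equation}
\dot X=\omega(-Y+XY),\qquad \dot Y=\omega\big(X-\tfrac12X^2+2Y^2\big).
\end{equation}
This is one of the four quadratic isochronous systems of Loud \cite{Loud}. The exceptional oscillator is thus a rational Li\'enard form of that system, reached without any reparametrization of time. We have not met this form in the literature, although we were unable to consult the examples in Ref.~\cite{Rud}.

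\section{Conclusion}
\label{sec7}

We have determined all real rational Li\'enard equations whose frequency of oscillation about an equilibrium does not depend on the amplitude. In two families, each containing an arbitrary rational function, the turning points are related by a reflection or by an inversion. The only remaining equation is (\ref{III}). Like the generalized Emden oscillator, it has elementary periodic solutions, a conserved Hamiltonian and a canonical transformation to the harmonic oscillator.

The proof uses both the reality of the coefficients and the positivity of $\omega^2$. It does not classify the solutions of (\ref{crit}) with $\omega^2<0$ or with complex coefficients. Those cases, and the case of entire coefficients, are natural next questions.

\begin{thebibliography}{99}

\bibitem{Nay} A. H. Nayfeh and D. T. Mook, {\it Nonlinear Oscillations} (Wiley, New York, 1979).

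\bibitem{Cal} F. Calogero, {\it Isochronous Systems} (Oxford University Press, Oxford, 2008).

\bibitem{CSL} V. K. Chandrasekar, M. Senthilvelan and M. Lakshmanan, Phys. Rev. E {\bf 72}, 066203 (2005).

\bibitem{Sab} M. Sabatini, J. Differential Equations {\bf 152}, 467 (1999).

\bibitem{IR} R. Iacono and F. Russo, Phys. Rev. E {\bf 83}, 027601 (2011).

\bibitem{CR} J. de la Cruz and H. C. Rosu, {\it Odd-even dichotomy in the waveforms of modified Emden oscillators of arbitrary integer power}, arXiv:2608.09008.

\bibitem{VI} E. P. Volokitin and V. V. Ivanov, {\it Isochronicity and commutation of polynomial vector fields}, arXiv:math/9909091.

\bibitem{CD} C. Christopher and J. Devlin, J. Differential Equations {\bf 200}, 1 (2004).

\bibitem{Ame} V. V. Amel'kin, Differ. Uravn. {\bf 57}, 147 (2021).

\bibitem{CV} O. A. Chalykh and A. P. Veselov, {\it A remark on rational isochronous potentials}, J. Nonlinear Math. Phys. {\bf 12}, Suppl. 1, 179 (2005); arXiv:math-ph/0409062.

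\bibitem{Rud} A. E. Rudenok, {\it Rational Li\'enard systems with a center and an isochronous center}, Differ. Equ. {\bf 56} (2020).

\bibitem{Che} L. A. Cherkas, Differ. Equ. {\bf 12}, 201 (1976).

\bibitem{Chr} C. Christopher, J. Math. Anal. Appl. {\bf 229}, 319 (1999).

\bibitem{Dem} M. V. Demina, Appl. Math. Lett. {\bf 84}, 42 (2018).

\bibitem{CZZ} C. Christopher, J. Zhang and W. Zhang, {\it Global center of polynomial Newton system and its non-isochronicity}, arXiv:2602.07315.

\bibitem{GG} A. Ghose Choudhury and P. Guha, {\it Chiellini integrability condition, planar isochronous systems and Hamiltonian structures of Li\'enard equation}, arXiv:1608.02319.

\bibitem{Loud} W. S. Loud, Contrib. Differential Equations {\bf 3}, 21 (1964).

\end{thebibliography}

\end{document}
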